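\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\med}{\operatorname{med}}

\title{Divergence for Graphs of Multicurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the divergence of every hierarchical graph of multicurves. It is one of $r^2$, $r^3$, $r^4/\log r$, $r^4$, $e^r$ and $\infty$. All six occur, and the answer can be read from the set of witnesses. This refines the classification of these graphs by Russell and Vokes as hyperbolic, relatively hyperbolic, or thick.
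\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mapping class groups and Teichm\"uller spaces are often studied through graphs whose vertices are multicurves on a surface $S$. The curve graph is Gromov hyperbolic \cite{MM1}, while the pants graph, for example, usually is not. Vokes \cite{Vok} isolated a large class containing both, the \emph{hierarchical} graphs of multicurves, and proved that its members are hierarchically hyperbolic. Russell and Vokes \cite{RV} then showed that each of them is hyperbolic, relatively hyperbolic, thick of order~$1$, or thick of order at most~$2$. The alternatives depend on the \emph{witnesses} of the graph, the subsurfaces that meet every vertex.

We sharpen their classification by computing the divergence of every graph in the class. Divergence is the quasi-isometry invariant, due to Gersten \cite{Ger}, that measures the length of a detour around a ball of radius about $r$.

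\begin{theorem}\label{thm:intro}
Let $\G(S)$ be a hierarchical graph of multicurves on a surface of positive complexity.
\begin{enumerate}
\item If $\G(S)$ is hyperbolic or relatively hyperbolic, its divergence is $e^r$ or $\infty$.
\item If $\G(S)$ satisfies the criterion of \cite{RV} for thickness of order~$1$, its divergence is $r^2$, $r^3$ or $\infty$.
\item In the remaining case, its divergence is $r^3$, $r^4/\log r$, $r^4$ or $\infty$.
\end{enumerate}
Each of the six growth types occurs, and explicit conditions on the witnesses decide between them.
\end{theorem}

The conditions are listed in Theorem~\ref{thm:main}. Behrstock and Dru\c{t}u \cite{BD} bound divergence by $r^{n+1}$ for spaces satisfying a uniform version of thickness of order $n$. One might therefore expect a thick graph of multicurves to have quadratic or cubic divergence, according to its order. Theorem~\ref{thm:intro} shows that this fails even when the divergence is finite. We give a graph on the closed surface of genus~$5$ that is thick of order~$1$ and has cubic divergence. We also give graphs in genus~$3$ that are thick of order at most~$2$ and have divergence $r^4$ and $r^4/\log r$.

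The cause is the subsurfaces that are \emph{not} witnesses. A non-witness $Y$ contributes nothing to distance. However, if two vertices have extremely distant projections to $Y$, every reasonably short path between them contains a vertex disjoint from $Y$. A detour must therefore reach such a vertex far from the ball it avoids, and the cost of doing so depends on the witnesses in the complement of $Y$. The logarithm comes from the exponential growth of surface braids under a pseudo-Anosov map. The following consequence illustrates the first of these effects.

\begin{corollary}\label{cor:intro}
Let $S$ be a sphere with $p$ punctures, let $1\le k\le p-4$, and put $w=p-2-k$. A hierarchical graph whose vertices are all the multicurves with $k$ components has infinite divergence if $p\le (w+1)(w+2)$, and quadratic divergence otherwise.
\end{corollary}

These graphs are already thick of order~$1$ when $p\ge 2w+5$ \cite[Corollary~4.2]{RV}. For more on $k$-multicurve graphs, see \cite{KKS}.

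The closest earlier computations concern the pants graph. Behrstock \cite{Beh} and Behrstock--Dru\c{t}u \cite{BD} showed that its divergence is quadratic in complexity at least~$4$, except on $S_{2,1}$. For that surface Sultan \cite{Sul} proved that the divergence is superquadratic and at most cubic. Duchin and Rafi \cite{DR} treated the mapping class group and the Teichm\"uller metric. Sisto \cite{Sis} proved exponential lower bounds for relatively hyperbolic groups. Connectivity outside balls was studied for the pants graph by Masur and Schleimer \cite{MS} and for the curve graph by Wright \cite{Wri}. Brady and Tran \cite{BT} constructed finitely presented groups whose divergence is neither polynomial nor exponential.

Our polynomial upper bounds adapt the chaining argument of \cite{BD}, and use point pushing as in \cite{BrM,RV}. The exponential upper bound pushes paths outward in the manner of Bestvina and Mess \cite{BM}. For the polynomial lower bounds we fill a detour with a disk of medians, following Bowditch \cite{Bow}, and count the places where this disk is not contained in a product region. The count (Proposition~\ref{prop:count}) plays the role that hyperplanes play in the work of Macura \cite{Mac} and Levcovitz \cite{Lev}. The other main ingredient is a logarithmic bound on subsurface projections along the fibers of the map that fills in punctures (Proposition~\ref{prop:log}). We do not treat the graphs with annular witnesses studied by Kopreski \cite{Kop}.

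\section{Preliminaries}

Throughout, $C$ denotes a constant that may change from line to line. It depends only on the graph and on choices fixed beforehand.

\subsection{Curves on surfaces}

The surface $S=S_{g,p}$ is connected and oriented, has genus $g$ and $p$ punctures, and has complexity $\xi(S)=3g-3+p\ge1$. Curves and subsurfaces are essential and are taken up to isotopy. Subsurfaces are connected unless they arise as complements. We write $Y^c$ for the complement of $Y$, and call $Y$ \emph{co-connected} if $Y^c$ is connected. Two subsurfaces are \emph{transverse} if they are neither disjoint nor nested. A multicurve \emph{cuts} $Y$ if it cannot be isotoped off $Y$. Thus $\partial Y$ fails to cut $W$ exactly when $W$ is contained in $Y$ or disjoint from it.

Let $Y$ be an annulus or a subsurface of positive complexity, with curve graph $\C(Y)$. For each multicurve $m$ cutting $Y$ we choose a point $\pi_Y(m)$ of its subsurface projection \cite{MM2}. We let $d_Y$ be the distance between these points, and put
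\[(x|y)^Y_z=\tfrac12\bigl(d_Y(x,z)+d_Y(y,z)-d_Y(x,y)\bigr).\]
We write $[t]_\theta=t$ if $t\ge\theta$, and $[t]_\theta=0$ otherwise.

Two further facts will be used. First, the subsurfaces of $S$ can be colored with finitely many colors so that distinct subsurfaces of the same color are transverse \cite[Proposition~5.8]{BBF}. Second, for all large $\theta$ and all curves $\alpha,\beta$,
\begin{equation}\label{eq:CR}
\sum_W[d_W(\alpha,\beta)]_\theta\le C\log\bigl(i(\alpha,\beta)+2\bigr),
\end{equation}
where $W$ runs over the non-annular subsurfaces cut by both. This is part of the Choi--Rafi formula \cite{CR}; for curves, see \cite[Theorem~2.10]{Wat}.

\subsection{Hierarchical graphs of multicurves}

A \emph{witness} for a graph of multicurves is a subsurface, other than a pair of pants, that is cut by every vertex. The graph is \emph{hierarchical} if it is connected, the mapping class group acts on it in the natural way, adjacent vertices have bounded intersection number, and no annulus is a witness.

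Fix such a graph $\G(S)$. We work in Vokes' model $X$, which is quasi-isometric to $\G(S)$ and has the same witnesses \cite{Vok}, \cite[Section~2.3]{RV}. The vertices of $X$ are the multicurves having no witness among their complementary components. In particular, every pants decomposition is a vertex. Adjacent vertices intersect at most twice. We write $d$ for the metric on $X$.

The following hold for every sufficiently large constant $E$, whenever the projections involved are defined. Here $[x,y]$ is the set of vertices $z$ with $(x|y)^U_z\le E$ for all witnesses $U$.

\begin{enumerate}
\item[(H1)] If $i(m,m')\le2$, then $d_Y(m,m')\le E$.
\item[(H2)] In each curve graph, $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-E$.
\item[(H3)] If $U,V$ are transverse, then $\min\{d_U(m,\partial V),d_V(m,\partial U)\}\le E$.
\item[(H4)] If $\partial U$ cuts a witness $W$ and $d_U(m,m')>2E$, then $(m|m')^W_{\partial U}\le E$.
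\item[(H5)] Any vertices $x,y,z$ have a median $\med(x,y,z)\in[x,y]\cap[y,z]\cap[z,x]$. It moves by at most $E$ when each argument moves by at most one edge.
\item[(H6)] Any vertices $x,y$ are joined by a path in $[x,y]$ of length at most $E\,d(x,y)$.
\item[(H7)] For every multicurve $m$ and vertex $x$, there is a vertex $x'\supseteq m$ with $d_W(x,x')\le E$ for all witnesses $W$ not cut by $m$.
\end{enumerate}

The first four are from \cite{MM1,MM2,Beh}; (H4) combines the bounded geodesic image theorem with (H3). The last three are the medians, hierarchy paths and gates of \cite{BHS}, which exist by \cite{Vok}. From the same sources we have two more tools.

The \emph{distance formula} says that, for each $\theta\ge E$, the quantities $d(x,y)$ and $\sum_U[d_U(x,y)]_\theta$ agree up to multiplicative and additive constants, the sum being over witnesses. It gives, for each $t$, a constant $C_t$ such that
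\begin{equation}\label{eq:between}
(x|y)^U_z\le t\ \text{ for all witnesses } U\quad\Longrightarrow\quad d(z,x)\le C_t\,d(x,y)+C_t.
\end{equation}

The \emph{passing-up lemma} \cite[Lemma~2.5]{BHS} says that, for each large $\theta$, there is a number $n_\theta$ with the following property. If $n_\theta$ distinct witnesses $W\subseteq V$ have $d_W(x,y)\ge E$, then one of them is properly contained in a witness $W'\subseteq V$ with $d_{W'}(x,y)\ge\theta$.

\subsection{Mapping class groups}

Let $G$ be the pure mapping class group of $S$, and let $G_Y$ be the subgroup supported on $Y$. A \emph{pseudo-Anosov on $W$} is an element of $G_W$ whose restriction to $W$ is pseudo-Anosov. It acts loxodromically on $\C(W)$ \cite{MM1}.

Let $\Sigma$ be the closed surface obtained by filling in all the punctures. For a multicurve $m$, let $\bar m$ be its image in $\Sigma$, with inessential and repeated curves discarded. Let $\B$ be the kernel of the surjection from $G$ to the mapping class group of $\Sigma$. By the Birman exact sequence, $\B$ is generated by the point pushing subgroups, and so is finitely generated \cite{FM}. Kra \cite{Kra} proved that pushing a point along a filling loop in a surface of negative Euler characteristic gives a pseudo-Anosov map.

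\begin{definition}
A witness $W$ is \emph{faithful} if it contains no punctures and either no component of $W^c$ is a punctured disk, or $W$ is a one-holed torus. A \emph{companion} of a faithful witness $W$ is a subsurface of $S$ that contains no punctures and is isotopic to $W$ in $\Sigma$.
\end{definition}

For faithful $W$, let $\bar W$ be $W$ regarded as a subsurface of $\Sigma$. The exception is when $\Sigma$ is a torus: then $W$ is a one-holed torus and we put $\bar W=\Sigma$. In both cases we identify $\C(\bar W)$ with $\C(W)$. This defines $\pi_W(\mu)$ for each multicurve $\mu$ on $\Sigma$ that cuts $\bar W$.

\begin{lemma}\label{lem:companion}
Suppose $\xi(S)\ge2$, and let $W$ be a witness.
\begin{enumerate}
\item If $W$ is not faithful, then $\B$ contains a pseudo-Anosov on $W$.
\item If $W$ is faithful and $\bar m$ does not cut $\bar W$, then $m$ is disjoint from a companion of $W$.
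\end{enumerate}
\end{lemma}

\begin{proof}
For (1), push a puncture of $W$, or a punctured disk component of $W^c$, along a loop filling $W$. The hypotheses ensure that Kra's theorem applies. For (2), isotope $W$ in $\Sigma$ off the curves of $m$ that are essential there. The other curves of $m$ and the punctures lie in finitely many disjoint disks, and a thin neighborhood of a spine of $W$ can avoid these.
\end{proof}

\subsection{Divergence}

We follow \cite{DMS,BD}. Fix $0<\delta<1$ and $\kappa\ge0$. For vertices $a,b,c$ with $\rho=d(c,\{a,b\})$, consider the shortest length of a path from $a$ to $b$ that avoids the open ball $B(c,\delta\rho-\kappa)$. Let $\Div_{\delta,\kappa}(r)\in[0,\infty]$ be the supremum of these lengths over all triples with $d(a,b)\le r$.

Write $f\preceq h$ if $f(r)\le Ch(Cr+C)+Cr+C$. We write $\Div\preceq f$ if $\Div_{\delta,\kappa}\preceq f$ for some $(\delta,\kappa)$, and $\Div\succeq f$ if $\Div_{\delta,\kappa}\succeq f$ for all $(\delta,\kappa)$. The \emph{divergence is $f$} if both hold. It is \emph{infinite} if every $\Div_{\delta,\kappa}$ takes the value $\infty$. These conditions are invariant under quasi-isometry.

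\subsection{The graph of disjoint witnesses}

A witness is \emph{wide} if it is disjoint from another witness. Let $\OO$ be the graph whose vertices are the wide witnesses and whose edges are the disjoint pairs. A witness contained in a wide witness is wide. Two wide witnesses that are not transverse are at distance at most $2$ in $\OO$.

A \emph{half} is a witness $Z$ such that $Z^c$ is also a witness; in particular, $Z^c$ is connected. The \emph{gap} between two disjoint halves is the complement of their union, with unpunctured annuli discarded.

\begin{definition}
A component of $\OO$ is \emph{isolated} if any two disjoint halves in it have empty gap. It is \emph{global} if it contains disjoint halves $Z,Z'$ such that either some component of the gap is not a punctured annulus, or the gap is a punctured annulus and $Z$ is a punctured disk. Otherwise it is \emph{fibered}.
\end{definition}

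In this language, \cite[Theorem~2.25]{RV} says the following. The graph $X$ is hyperbolic if $\OO$ is empty. It is relatively hyperbolic if $\OO$ is non-empty and all its components are isolated. It is thick of order~$1$ if some component is global, and thick of order at most~$2$ in the remaining case.

\begin{lemma}\label{lem:components}
Let $\Omega$ be a component of $\OO$.
\begin{enumerate}
\item Every $U\in\Omega$ has a complementary component that is a half in $\Omega$. Any two halves in $\Omega$ are joined in $\OO$ by a path of halves.
\item If $\Omega$ is fibered, it is $\B$-invariant. If $\Omega$ is global, it is $G$-invariant.
\item If $\Omega$ is not global, then $\mu_\Omega=\overline{\partial Z}$ is the same for all halves $Z\in\Omega$. It is non-empty if $\Omega$ is fibered.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For adjacent $U,U'$, the component $Z(U,U')$ of $U^c$ containing $U'$ is a half. The halves $Z(U,U')$ and $Z(U,U'')$ are equal or disjoint, and $Z(U,U')^c$ is disjoint from $Z(U',U)^c$. This converts any path between halves into a path of halves.

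(2) Suppose that the gap between $Z,Z'\in\Omega$ has a punctured annulus as a component, and let $Z$ have $q$ punctures. Enlarging $Z$ across one puncture of the annulus gives a half $Z^+$. By the classification of surfaces, every subsurface that is isotopic to $Z$ in $\Sigma$ and has $q$ or $q+1$ punctures is then a half. Any given puncture lies outside $Z$ or inside $Z^+$. Pushing it along a loop carries $Z$ or $Z^+$, respectively, through a sequence of such halves in which consecutive terms are nested. Hence $\B$ preserves $\Omega$. If $Z$ is a punctured disk, then $G=\B\cdot G_{Z^c}$, so $G$ preserves $\Omega$.

Suppose instead that some component of the gap is not a punctured annulus. The proof of \cite[Theorem~4.1]{RV} enlarges $Z$ and $Z'$, and shows that $\partial Z$ is joined to each of its $G$-translates by a sequence of multicurves with two properties. Consecutive terms are nested, and every term has at least two witnesses among its complementary components. The witnesses disjoint from these multicurves all lie in one component of $\OO$. So $G$ preserves $\Omega$.

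(3) Every gap in $\Omega$ consists of punctured annuli, so the first assertion follows from (1). If $\mu_\Omega$ is empty, the halves in $\Omega$ are punctured disks and their complements. A non-empty gap would then make $\Omega$ global.
\end{proof}

\subsection{Statement of main theorem}

A subsurface is \emph{blind} if it is neither a witness nor a pair of pants. All annuli are blind. For blind $Y$, let $Y^\perp$ be the set of witnesses disjoint from $Y$. Since $Y$ contains no witness, these are exactly the witnesses not cut by $\partial Y$.

\begin{definition}
A witness is \emph{soft} if it is wide, or is not faithful, or has a companion contained in a half of a fibered component. It is \emph{hard} if it is faithful and none of its companions is disjoint from a witness.
\end{definition}

No witness is both soft and hard, but a witness may be neither.

\begin{theorem}\label{thm:main}
Let $\G(S)$ be a hierarchical graph of multicurves, with $\xi(S)\ge1$. If $Y^\perp=\emptyset$ for some blind $Y$, then the divergence is infinite. Otherwise the following hold, with $Y$ ranging over the blind subsurfaces.
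\begin{enumerate}
\item If $\OO$ is empty or all its components are isolated, the divergence is $e^r$.
\item If $\OO$ has a global component, the divergence is
\begin{enumerate}
\item $r^2$, if a single global component meets every $Y^\perp$;
\item $r^3$, otherwise.
\end{enumerate}
\item If $\OO$ has a fibered component and no global one, the divergence is
\begin{enumerate}
\item $r^3$, if every $Y^\perp$ contains a soft witness;
\item $r^4$, if some $Y^\perp$ consists of hard witnesses;
\item $r^4/\log r$, otherwise.
\end{enumerate}
\end{enumerate}
\end{theorem}

Section~\ref{sec:upper} settles the infinite case, and Sections~\ref{sec:upper} and~\ref{sec:lower} develop the tools for upper and lower bounds. Items (1), (2) and (3) are proved in Sections~\ref{sec:exp}, \ref{sec:global} and~\ref{sec:fibered}. Together with the examples in Section~\ref{sec:examples}, this proves Theorem~\ref{thm:intro}.

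\section{Constructing detours}\label{sec:upper}

We first dispose of the case in which detours cannot be controlled.

\begin{proposition}\label{prop:infinite}
If $Y^\perp=\emptyset$ for some blind $Y$, then the divergence is infinite.
\end{proposition}

\begin{proof}
Every witness is cut by $\partial Y$. By (H1) and the distance formula, the vertices disjoint from $Y$ form a bounded set. Let $c$ be one of them. Choose $a$ with $\rho=d(a,c)$ so large that $B(c,\delta\rho-\kappa)$ contains this set. Let $h\in G_Y$ act loxodromically on $\C(Y)$. Since $h$ fixes $c$, we have $d(h^ka,c)=\rho$ and $d(a,h^ka)\le2\rho$ for all $k$. Every vertex on a path avoiding the ball cuts $Y$. Such a path from $a$ to $h^ka$ therefore has length at least $d_Y(a,h^ka)/E$, which tends to infinity.
\end{proof}

\emph{From here until Section~\ref{sec:examples}, we assume that $Y^\perp\ne\emptyset$ for all blind $Y$.} Applied to an annulus, this gives $\xi(S)\ge2$. Fix a vertex $o$ and a finite symmetric generating set $A$ for $G$.

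\begin{lemma}\label{lem:generate}
There are finitely many blind subsurfaces $Y_i$ such that every $g\in G$ is a product of at most $C\,d(o,go)+C$ elements of $A\cup\bigcup_iG_{Y_i}$.
\end{lemma}

\begin{proof}
There are finitely many orbits of vertices and edges in $X$. Following a geodesic from $o$ to $go$, we can write $g$ as a product of $Cd(o,go)+C$ elements of $A$ and of the stabilizers of finitely many fixed vertices. The stabilizer of a vertex $x$ contains, with finite index, the product of the commuting groups $G_Y$, where $Y$ is an annulus about a curve of $x$ or a complementary component other than a pair of pants. All these $Y$ are blind.
\end{proof}

Call $u\in G$ \emph{undistorted} if $s\mapsto u^so$ is a quasi-isometric embedding of $\mathbb Z$. A pseudo-Anosov on a witness is undistorted. For undistorted $u$ and $g\in G$, the \emph{line} $g[u]$ is the map $s\mapsto gu^so$.

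For lines $\lambda,\lambda'$, let $\cost_K(\lambda,\lambda';r)$ be the least $\ell$ with the following property. Whenever $c\in X$, $0\le\rho\le r$, $|s|,|t|\le r$, and both $\lambda(s)$ and $\lambda'(t)$ lie outside $B(c,\rho)$, these two vertices are joined by a path of length at most $\ell$ that avoids $B(c,\rho/K-K)$.

Cost is $G$-invariant. For $r\ge2$, every line has a point outside $B(c,\rho)$ with parameter at most $Cr$ in absolute value. So, for translates $\lambda_0,\dots,\lambda_n$ of finitely many fixed lines,
\begin{equation}\label{eq:chain}
\cost_K(\lambda_0,\lambda_n;r)\le\sum_{i=1}^n\cost_K(\lambda_{i-1},\lambda_i;Cr).
\end{equation}
Neither $K$ nor $C$ depends on $n$. Since $v^to$ lies on $v^t[u]$, we also have
\begin{equation}\label{eq:slide}
\cost_K([u],[v];r)\le\max_{|t|\le r}\cost_K([u],v^t[u];r).
\end{equation}
Moving a line a bounded distance pointwise changes $K$ and the cost by bounded amounts. This applies to $g[u]$ and $[gug^{-1}]$.

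For an increasing function $f(r)\ge r$, write $u\sim_fv$ if there is $K$ with $\cost_K([u],[v];r)\le Kf(Kr)$ for all $r\ge2$. This relation is symmetric, transitive and invariant under conjugation.

\begin{lemma}\label{lem:rules}
Let $u,v\in G$ be undistorted.
\begin{enumerate}
\item If $u,v$ are pseudo-Anosovs on disjoint witnesses, there is $K$ with $\cost_K([u],v^m[u];r)\le K(r+|m|)$ for all $m$. If they are pseudo-Anosovs on witnesses in the same component of $\OO$, then $u\sim_rv$.
\item If $u\sim_fvuv^{-1}$, then $u\sim_{rf(r)}v$.
\item Suppose that $u\sim_fgug^{-1}$ for all $g\in G$. Suppose also that for each blind $Y$ there is a pseudo-Anosov $v_Y$ on a member of $Y^\perp$ with $u\sim_fv_Y$. Then $\Div\preceq rf(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For disjoint supports, projecting to the two witnesses shows that $(s,t)\mapsto u^sv^to$ is a quasi-isometric embedding of $\mathbb Z^2$. For large $K$, the preimage of a bounded neighborhood of $B(c,\rho/K-K)$ is either empty or contained in a square of side at most $C\rho/K$ that is mapped into $B(c,\rho)$. Going around the square gives the first assertion. By \eqref{eq:slide} we get $u\sim_rv$, and transitivity gives the second assertion.

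(2) Apply \eqref{eq:chain} to the lines $v^i[u]$, and then use \eqref{eq:slide}.

(3) We claim that $\cost_K([u],h[u];r)\le Kf(Kr)$, with a single $K$, for all the generators $h$ of Lemma~\ref{lem:generate}. For the finite set $A$ this is the first hypothesis. Let $h\in G_Y$ with $Y=Y_i$. Then $h$ commutes with $v_Y$ and fixes a vertex disjoint from $Y$. So $[v_Y]$ and $h[v_Y]$ are uniformly close pointwise. The chain $[u],[v_Y],h[v_Y],h[u]$ proves the claim.

Now let $d(a,b)\le r$ and $\rho=d(c,\{a,b\})$. We may assume that $a=go$ and $b=g'o$. If $\rho\ge2r$, a geodesic avoids $B(c,\rho/2)$. Otherwise write $g^{-1}g'=h_1\cdots h_n$ with $n\le Cr$, and apply \eqref{eq:chain} to the lines $gh_1\cdots h_i[u]$.
\end{proof}

\section{Obstructing short detours}\label{sec:lower}

\subsection{Regular and singular vertices}

Fix a vertex $c$ and put $K=1000E^2$. By (H6) and the distance formula, there is $T\ge2E$ such that
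\begin{equation}\label{eq:direction}
\begin{gathered}
\text{if $d(p,y)\ge T$, then $(x|y)^U_p\ge2K$ for some witness $U$}\\
\text{and some vertex $x$ with $d(p,x)\le T/2$.}
\end{gathered}
\end{equation}

\begin{definition}
A witness $U$ is \emph{behind} a vertex $p$ if $(x|c)^U_p\ge K$ for some vertex $x$ with $d(p,x)\le T$. The vertex $p$ is \emph{regular} if the witnesses behind it are wide and pairwise at distance at most $6$ in $\OO$. Otherwise it is \emph{singular}.
\end{definition}

Put $T_1=ET+2E$. From \eqref{eq:direction}, (H1) and (H4) we obtain the following.
\begin{enumerate}
\item[(B1)] If $d(p,c)\ge T$ and $d(p,p')\le E$, some witness is behind both $p$ and $p'$.
\item[(B2)] If $U$ is behind $p$ and $\partial U$ cuts a witness $W$, then $d_W(p,\partial U)\le T_1$.
\end{enumerate}

The next proposition says that each singular vertex lying between $c$ and a detour costs that detour a linear amount of length.

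\begin{proposition}\label{prop:count}
There are $R,C,\epsilon>0$ such that the following holds for all $c$ and all $\rho\ge C$. Let $z_0,\dots,z_J$ be vertices with $c\in[z_0,z_J]$ and $d(z_k,z_{k+1})\le\epsilon\rho$. Let $\PP$ be a set of singular vertices that are pairwise at distance at least $R$, and at distance at least $\rho$ from every $z_k$. Suppose that for each $p\in\PP$ there is $k$ with $(c|z_k)^U_p\le3E$ for all witnesses $U$. Then $|\PP|\le C(J+1)$.
\end{proposition}

\begin{proof}
We attach to each $p\in\PP$ a witness $V=V_p$ behind $p$ and a vertex $x_p$ with $d(p,x_p)\le T$.

Say that $p$ has \emph{type I} if some witness behind it is not wide. Let $V$ be such a witness, and choose $x_p$ with $(x_p|c)^V_p\ge K$.

Otherwise $p$ has \emph{type II}. There are then wide witnesses $U,V$ behind $p$ at distance at least $7$ in $\OO$. They are transverse, so by (H3) we can name them so that $d_V(c,\partial U)\le E$. As $d_V(c,p)\ge K$, (H3) gives $d_U(p,\partial V)\le E$. Choose $x_p$ with $(x_p|c)^U_p\ge K$. We need the following observation about type II.

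\begin{enumerate}
\item[$(*)$] Let $V=W_0,W_1,W_2$ be wide witnesses, with consecutive terms not transverse. Then $d_{W_i}(c,x_p)\le2E$, and hence $d_{W_i}(c,p)\le T_1$.
\end{enumerate}

Indeed, each $W_i$ is at distance at least $3$ from $U$ in $\OO$, and so is transverse to $U$. Consecutive boundaries are disjoint, so $d_U(p,\partial W_i)\le3E$. Thus both $c$ and $x_p$ are far from $\partial W_i$ in $\C(U)$. By (H3), both are within $E$ of $\partial U$ in $\C(W_i)$. This proves $(*)$.

We may assume that all members of $\PP$ have the same type and that all the $V_p$ have the same color.

\smallskip\noindent\emph{Step 1: if $R$ is large, $p\ne q$ and $V_p=V_q=V$, then the type is I and $d_V(p,q)\ge K/2$.}
Suppose not. We bound $d_W(p,q)$ for every witness $W$, which contradicts $d(p,q)\ge R$. If $\partial V$ cuts $W$, use (B2). If it does not and the type is II, use $(*)$. In type I no witness is disjoint from $V$, so it remains to consider $W\subsetneq V$ with $d_W(p,q)>2E$. By (H4), $d_V(p,\partial W)\le K/2+E$. Hence $(x_p|c)^V_{\partial W}>E$, and (H4) gives $d_W(x_p,c)\le2E$. So $d_W(p,c)\le T_1$, and likewise $d_W(q,c)\le T_1$.

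\smallskip
Now define
\[f_p(z)=\max\bigl\{0,\ K/10-(c|z)^{V_p}_p\bigr\}.\]
This function is $1$-Lipschitz with respect to $d_{V_p}$. By hypothesis $f_p(z_k)\ge K/10-3E$ for some $k$. Since $c\in[z_0,z_J]$, (H2) gives $(z|p)^{V_p}_c\le2E$ for $z=z_0$ or $z=z_J$, and then $f_p(z)=0$. Say that $p$ \emph{jumps at $k$} if $|f_p(z_k)-f_p(z_{k+1})|>10E$.

\smallskip\noindent\emph{Step 2: at most $C$ members of $\PP$ jump at any given $k$.}
Write $z=z_k$ and $z'=z_{k+1}$. Suppose that $p$ jumps, and put $V=V_p$, so that $d_V(z,z')>10E$. If $\epsilon$ is small and $\rho$ is large, \eqref{eq:between} gives a witness $W$ with
\[(z|z')^W_p>K+10T_1.\]
By (B2) and (H4), $\partial V$ does not cut $W$.

In type I this means $W\subseteq V$. If $W=V$, then (H2) gives $|f_p(z)-f_p(z')|\le E$. If $W\subsetneq V$, then $d_W(p,z)$ and $d_W(x_p,z)$ both exceed $2E$. By (H4), the right side of the identity
\[(x_p|z)^V_p-(x_p|\partial W)^V_p=(x_p|z)^V_{\partial W}-(p|z)^V_{\partial W}\]
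has absolute value at most $E$. The same holds for $z'$. Since $(x_p|c)^V_p\ge K$, (H2) now gives $|f_p(z)-f_p(z')|\le4E$. So vertices of type I never jump.

In type II, $d_V(c,z)>5E$ or $d_V(c,z')>5E$. By symmetry it suffices to count the jumping vertices of the first kind. Let $p,q$ be two of them, and put $V=V_p$ and $V'=V_q$. By Step~1 and the coloring, $V$ and $V'$ are transverse. By (H3) we may assume that $d_V(c,\partial V')\le E$, and in this case we say that $q$ \emph{precedes} $p$. Then $z$ and $p$ are both more than $E$ from $\partial V'$ in $\C(V)$. So $d_{V'}(z,p)\le2E$, and therefore $d_{V'}(c,p)>3E$.

Take $W$ as above for $p$. By $(*)$, $d_W(c,p)\le T_1$. If $\partial V'$ cut $W$, then (H4) would give $d_W(p,\partial V')\le T_1+E$. We would then have $(z|z')^W_{\partial V'}>E$, contradicting (H4) and $d_{V'}(z,z')>10E$. So $W$ and $V'$ are not transverse. Applying $(*)$ to $V,W,V'$ gives $d_{V'}(x_p,p)>E$.

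As $d(x_p,p)\le T$, the distance formula bounds the number of such $V'$. Thus each $p$ is preceded by boundedly many $q$. Of any two vertices, one precedes the other, so their total number is bounded.

\smallskip\noindent\emph{Step 3: at most $J+1$ members of $\PP$ never jump.}
Consider only these members. Regard $f_p$ as a function of $k\in\{0,\dots,J\}$, and put $H_p=\{f_p>0\}$ and $H_p^\circ=\{f_p\ge5E\}$. Choose indices $k_p^-$ and $k_p^+$ at which $f_p$ lies in $[10E,20E]$ and in $[30E,40E]$, respectively.

We claim that, for $p\ne q$, either $f_p$ varies by at most $2E$ on $H_q$, or $f_q$ varies by at most $2E$ on $H_p$. First let $V_p$ and $V_q$ be transverse, say with $d_{V_q}(c,\partial V_p)\le E$. For $k\in H_q$ we have $d_{V_q}(c,z_k)\ge9K/10$, so $d_{V_p}(z_k,\partial V_q)\le E$ by (H3). This proves the claim in this case. Next let $V_p=V_q=V$, say with $d_V(c,p)\le d_V(c,q)$. By Step~1, $(p|q)^V_c\le d_V(c,q)-K/4$. For $k\in H_q$ we have $(z_k|q)^V_c>d_V(c,q)-K/10$. By (H2), $(p|z_k)^V_c$ is within $E$ of $(p|q)^V_c$, and again the claim follows.

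List the vertices in order of non-increasing $|H_p|$. Suppose that $q$ comes after $p$ and that $H_q^\circ$ contains one of $k_p^\pm$. If $f_q$ varied by at most $2E$ on $H_p$, we would have $H_p\subsetneq H_q$, contrary to the ordering. So $f_p$ varies by at most $2E$ on $H_q$. Consequently $H_q^\circ\subseteq H_p^\circ$, and $H_q^\circ$ contains only one of $k_p^\pm$.

Start with $I=\emptyset$. For each $p$ in turn, replace $I$ by $(I\setminus H_p^\circ)\cup\{k_p^-,k_p^+\}$. By the previous paragraph and induction, $H_q^\circ$ contains at most one element of $I$ for every $q$ not yet treated. So $|I|$ increases at each stage. As $I\subseteq\{0,\dots,J\}$, Step~3 follows. Steps 2 and 3 prove the proposition.
\end{proof}

\subsection{Chains of blind subsurfaces}\label{sec:passages}

We next construct pairs of vertices that are expensive to join. A \emph{pattern} is a periodic sequence $(Y_j)_{j\in\mathbb Z}$ of blind subsurfaces with $d_S(\partial Y_j,\partial Y_{j+1})\ge10E$ for all $j$.

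\begin{lemma}\label{lem:walls}
Given a pattern, there is $C$ such that for every large $N$ there are subsurfaces $Y_j'$, and vertices $o_j$ disjoint from $Y_j'$, with the following properties for all $i<j<l$.
\begin{enumerate}
\item The pair $(Y_j',Y_{j+1}')$ is a $G$-translate of $(Y_j,Y_{j+1})$.
\item $d(o_j,o_{j+1})\le C$, $d_S(o_i,o_j)\ge j-i-C$, and $(o_i|o_l)^S_{o_j}\le C$.
\item $d_U(o_i,o_j)\le C$ for every witness $U\ne S$.
\item $d_{Y_j'}(o_i,o_l)\ge N-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose vertices $x_j$ disjoint from $Y_j$, periodically in $j$. Choose $h_j\in G_{Y_j}$ with $d_{Y_j}(\partial Y_{j-1},h_j\partial Y_{j+1})\ge N$. Define $g_0=1$ and $g_{j+1}=g_jh_j$, and put $Y_j'=g_jY_j$ and $o_j=g_jx_j$. Since $h_j$ fixes $Y_j$ and $x_j$, we get (1) and the first part of (2).

We show by induction on $l-i$ that $d_S(\partial Y_i',\partial Y_l')\ge8E(l-i)$, and that
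\[d_{Y_i'}(\partial Y_{i+1}',\partial Y_l')\le E,\qquad d_{Y_l'}(\partial Y_{l-1}',\partial Y_i')\le E.\]
For $i<j<l$, the inductive hypothesis gives $d_{Y_j'}(\partial Y_i',\partial Y_l')\ge N-2E$. Then (H4) bounds the Gromov product at $\partial Y_j'$ by $E$, which gives the distance estimate. The other two estimates follow from (H3). This proves (2) and (4).

Thus $(o_j)$ projects to a uniform quasi-geodesic in $\C(S)$. For a witness $U\ne S$, only a bounded interval of indices has $o_j$ near $\partial U$ in $\C(S)$. On either side of this interval (H4) bounds the projection to $U$, and inside it (H1) does. This proves (3).
\end{proof}

We now fix the setting for all the polynomial lower bounds. Fix a pattern and $(\delta,\kappa)$. For large $n$, apply Lemma~\ref{lem:walls} with $N=n^9$, drop the primes, and put
\[a=o_{-n},\qquad c=o_0,\qquad b=o_n.\]
Increase $E$, independently of $n$, so that it exceeds the constant of the lemma. Then $c\in[a,b]$. Choose $K,T,R,\epsilon$ for this $E$. The distances between $a$, $b$ and $c$ are comparable to $n$. So there is $\eta>0$ such that, with $\rho=\eta n$, any path considered in the definition of divergence for $a,b,c$ avoids $B(c,8\rho)$.

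Take such a path, of length $L$. Our lower bounds will all be at most $n^4$, so we assume $L\le n^4$. Choose vertices $a=z_0,\dots,z_J=b$ along the path, with $J\le CL/n$ and steps of size at most $\epsilon\rho$.

\begin{proposition}\label{prop:quadratic}
$\Div\succeq r^2$.
\end{proposition}

\begin{proof}
Use any pattern. Consider the vertices $p$ on a path from $c$ to $b$ as in (H6), with $T\le d(c,p)\le\rho$. Some witness is behind $p$, and by Lemma~\ref{lem:walls}(3) it must be $S$. Since $S$ is not wide, $p$ is singular. Proposition~\ref{prop:count} gives $J\ge n/C$, so $L\ge n^2/C$.
\end{proof}

To find more singular vertices, we fill the detour with a disk. Join $z_k$ to $\med(c,z_k,z_{k+1})$, and this median to $z_{k+1}$, by paths as in (H6). We get a path $y_0,\dots,y_M$ from $a$ to $b$ with $M\le CL$. After decreasing $\epsilon$, it avoids $B(c,4\rho)$. Put
\[D(i,j)=\med(c,y_i,y_j),\qquad 0\le i\le j\le M.\]
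The triangle inequality gives $(c|z)_p\le(c|y)_p+(c|z)_y$. Using this twice, we see that each $p=D(i,j)$ satisfies $(c|z_k)^U_p\le3E$ for some $k$ and all witnesses $U$.

Triangulate the triangle $0\le i\le j\le M$ using unit squares and their diagonals, and extend the function $d(c,D(i,j))$ linearly. It is bounded at the corner $(0,M)$ and is at least $3\rho$ on the side $i=j$. So, for each integer $s\in[\rho,2\rho]$, its level set at $s+\frac12$ contains an arc joining the other two sides. Choose an endpoint of each edge that this arc crosses, and apply $D$. We call the resulting sequence the \emph{slice} at level $s$. It starts in $[c,a]$, ends in $[c,b]$, has at most $Cn^8$ terms, and moves by at most $E$ at each step. Its terms satisfy $|d(c,x)-s|\le2E$, and so are at distance at least $\rho$ from every $z_k$.

For a vertex $x$, let $\tau(x)\in[-n,n]$ be an index $j$ minimizing $d_S(x,o_j)$. This is closest point projection to a quasi-geodesic in a hyperbolic space, so it is coarsely Lipschitz. Suppose that $\tau(x)\le j-C$ and $\tau(y)\ge j+C$. Then geodesics in $\C(S)$ from $a$ to $x$, and from $y$ to $b$, stay far from $\partial Y_j$. By (H4) and Lemma~\ref{lem:walls}(4),
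\begin{equation}\label{eq:wall}
d_{Y_j}(x,y)\ge n^9-C.
\end{equation}
By Lemma~\ref{lem:walls}(3) and the distance formula, $d(c,x)\le Cd_S(c,x)+C$ on $[c,a]\cup[c,b]$. So every slice starts at $\tau\le-n/C$ and ends at $\tau\ge n/C$.

Fix a large constant $m$ and a small constant $\eta'>0$. For each level $s$ and each integer $i$ with $|im|\le\eta'n$, choose a minimal consecutive subsequence of the slice that goes from $\tau\le im$ to $\tau\ge(i+1)m$. Call it a \emph{passage}. Along it, $\tau$ stays within $C$ of $[im,(i+1)m]$. Say that the passage \emph{crosses} $Y_j$ if $j$ is far enough inside this interval for \eqref{eq:wall} to apply to its ends. We take $m$ so large that every passage crosses two full periods of the pattern.

\begin{lemma}\label{lem:passage}
If a passage crosses $Y_j$, it contains a vertex $x$ within $E$ of a vertex disjoint from $Y_j$. Moreover, $d(x,o_j)\ge\rho/2$, and some member of $Y_j^\perp$ is behind $x$.
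\end{lemma}

\begin{proof}
Joining consecutive terms by geodesics gives a path of length at most $Cn^8$. By \eqref{eq:wall} and (H1), not all of its vertices cut $Y_j$. This gives $x$.

Put $y=\med(c,x,o_j)$. If $\eta'$ is small, \eqref{eq:between} shows that both $o_j$ and $y$ lie in $B(c,\rho/4)$. Apply \eqref{eq:direction} to $x$ and $y$ to get a witness $U$. Since $y\in[x,c]$, (H2) shows that $U$ is behind $x$. Since $y\in[x,o_j]$, we have $d_U(x,o_j)\ge2K-2E$. If $\partial Y_j$ cut $U$, then (H1) would give $d_U(x,o_j)\le E^2+2E$. Hence $U\in Y_j^\perp$.
\end{proof}

\begin{lemma}\label{lem:reduce}
If every passage contains at least $\nu\ge1$ singular vertices that are pairwise at distance at least $R$, then $L\ge n^3\nu/C$.
\end{lemma}

\begin{proof}
Let $s$ and $i$ range over arithmetic progressions with a large constant difference. Both $d(c,\cdot)$ and $\tau$ are coarsely Lipschitz, so we obtain at least $n^2/C$ passages that are pairwise at distance at least $R$. Proposition~\ref{prop:count} gives $J\ge n^2\nu/C$, and $J\le CL/n$.
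\end{proof}

A \emph{run} is a consecutive subsequence of a passage consisting of regular vertices. By (B1), all the witnesses behind the vertices of a run lie in a single component of $\OO$. Any two of them are joined in $\OO$ by a path of length at most $Cn^8$.

\section{The hyperbolic and relatively hyperbolic cases}\label{sec:exp}

This section proves Item (1) of Theorem~\ref{thm:main}. The upper bound needs only our standing assumption.

\begin{theorem}\label{thm:exp}
We have $\Div\preceq e^r$. If $\OO$ is empty or all its components are isolated, then also $\Div\succeq e^r$.
\end{theorem}

We use Gabai's theorem \cite{Gab} that, for $\xi(S)\ge2$, the Gromov boundary of $\C(S)$ is cyclic: any two of its points lie on an embedded circle. Fix a curve $\alpha$ of $o$, and let $\Gamma$ be the Cayley graph of $(G,A)$.

\begin{lemma}\label{lem:push}
There is $\ell$ such that, for every curve $\beta$, there is a map $\Phi\colon G\to G$ with the following properties. It moves each element at most $\ell$ in $\Gamma$. If $g,g'$ are adjacent, then $\Phi(g)$ and $\Phi(g')$ are joined in $\Gamma$ by a path of length at most $\ell$, all of whose vertices $w$ satisfy $d_S(\beta,w\alpha)\ge d_S(\beta,g\alpha)+1$.
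\end{lemma}

\begin{proof}
All Gromov products in this proof are based at $\alpha$. Fix distinct boundary points $\zeta_1,\zeta_2$. For every $g$ we can choose $i(g)$ with $(g^{-1}\beta|\zeta_{i(g)})\le C$. If $g'=gs$ with $s\in A$, then also $(g^{-1}\beta|s\zeta_{i(g')})\le C$.

For each $s\in A$ and $i,j\in\{1,2\}$, fix two arcs from $\zeta_i$ to $s\zeta_j$ that meet only at their endpoints. If the endpoints agree, use constant paths. There is $C_1$ such that any curve whose products with both endpoints are at most $C$ has product at most $C_1$ with every point of one of the two arcs. Otherwise, by compactness of the arcs, a sequence of such curves would converge to a point on both arcs. That point would be an endpoint, which is impossible.

Let $t$ be large. For each boundary point $\zeta$, choose $w(\zeta)\in G$ such that $w(\zeta)\alpha$ is uniformly close to the point at distance $t$ along a uniform quasi-geodesic ray from $\alpha$ to $\zeta$. Subdivide each of our arcs so that consecutive points have product at least $t$. The corresponding curves $w(\zeta)\alpha$ then form a sequence with uniformly bounded steps.

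Curve stabilizers in $G$ are finitely generated, and there are finitely many orbits of edges in $\C(S)$. So this sequence lifts to a path in $\Gamma$ from $w(\zeta_i)$ to $sw(\zeta_j)$, whose image in $\C(S)$ stays uniformly close to the sequence. None of these uniform bounds depends on $t$.

Put $\Phi(g)=gw(\zeta_{i(g)})$. For $g'=gs$, take the arc that works for $g^{-1}\beta$, and translate its lifted path by $g$. The vertices $w$ of the result satisfy $d_S(\beta,w\alpha)\ge d_S(\beta,g\alpha)+t-2C_1-C$. Fix $t$ large. Only finitely many paths were used, so their lengths are bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $go$ and $g'o$ lie outside $B(c,\rho)$. Apply Lemma~\ref{lem:push} to a curve $\beta$ of $c$, and put $k=\lceil\rho\rceil$. Start with a geodesic in $\Gamma$ from $g$ to $g'$, and apply the lemma $k$ times. We get a path from $\Phi^k(g)$ to $\Phi^k(g')$ of length at most $\ell^k|g^{-1}g'|_A$, whose vertices satisfy $d_S(\beta,w\alpha)\ge k$. Join its ends to $g$ and $g'$ through the points $\Phi^i(g)$ and $\Phi^i(g')$. These satisfy
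\[d(c,\Phi^i(g)o)\ge\max\{\rho-Ci,\ i/C-C\}\ge\rho/C-C,\]
and similarly for $g'$. So the image of the whole path in $X$ avoids $B(c,\rho/C-C)$. It follows that $u\sim_{e^r}v$ for all undistorted $u,v$. Lemma~\ref{lem:rules}(3) gives the upper bound.

For the lower bound we use the usual bisection argument; compare \cite{Sis}. By \cite[Theorem~3.1]{RV} and \cite{Rus}, $X$ is hyperbolic relative to the sets of vertices containing $\partial Z$, for $Z$ a half. That is, attaching combinatorial horoballs to these sets gives a hyperbolic space $\hat X$. If $\OO$ is empty, $\hat X=X$.

A geodesic in a horoball is uniformly close to one that descends vertically, crosses boundedly many horizontal edges, and ascends vertically \cite[Lemma~3.10]{GM}. Hence, if a geodesic of $\hat X$ with endpoints in $X$ passes near a vertex $x\in X$, it contains a vertex of $X$ at bounded $d$-distance from $x$.

The peripheral sets have bounded image in $\C(S)$. So the orbit of a pseudo-Anosov $\phi$ on $S$ is a quasi-geodesic in $\hat X$. A geodesic from $\phi^{-n}o$ to $\phi^no$ therefore contains a vertex of $X$ within $C$ of $o$. Take any path in $X$ of length $L$ with these endpoints, and bisect it. By thin triangles, the geodesic spanning one of the two subpaths contains a vertex of $X$ within $C$ of the previous one. After $\lceil\log_2L\rceil$ bisections we see that the path comes within $C\log L+C$ of $o$. If it avoids a ball about $o$ of radius linear in $n$, then $L$ is at least exponential in $n$.
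\end{proof}

\section{The thick of order 1 case}\label{sec:global}

We first prove a cubic lower bound, which will also be used in the next section.

\begin{theorem}\label{thm:cubic}
If no global component of $\OO$ meets every $Y^\perp$, then $\Div\succeq r^3$.
\end{theorem}

\begin{proof}
Take a pattern containing a representative of each of the finitely many $G$-orbits of blind subsurfaces. If there is a fibered component, include also two consecutive annuli whose cores have images that fill $\Sigma$. We can arrange the required distances in $\C(S)$ by applying powers of a pseudo-Anosov on $S$. When $S$ has punctures we choose it in $\B$, so that images in $\Sigma$ do not change.

By Lemma~\ref{lem:reduce}, it suffices to show that every passage contains a singular vertex. Suppose that some passage is a run, with component $\Omega$. By Lemma~\ref{lem:passage}, $\Omega$ meets $Y_j^\perp$ for all $j$ in two full periods. If $\Omega$ is global, it is $G$-invariant and so meets every $Y^\perp$, contrary to hypothesis.

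In the other cases, Lemma~\ref{lem:components}(1) shows that each $\partial Y_j$ is disjoint from $\partial Z$ for some half $Z\in\Omega$. If $\Omega$ is isolated, there is only one such multicurve $\partial Z$, which contradicts the distance between consecutive $\partial Y_j$. If $\Omega$ is fibered, the non-empty multicurve $\mu_\Omega$ is disjoint from two curves that fill $\Sigma$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $u$ be a pseudo-Anosov on a member of a global component $\Omega$. By Lemmas~\ref{lem:components}(2) and~\ref{lem:rules}(1), $u\sim_rgug^{-1}$ for all $g\in G$. By Lemma~\ref{lem:rules}(2), $u\sim_{r^2}v$ for every undistorted $v$. So Lemma~\ref{lem:rules}(3) gives $\Div\preceq r^3$. If $\Omega$ meets every $Y^\perp$, we can choose each $v_Y$ with $u\sim_rv_Y$, and we get $\Div\preceq r^2$. The matching lower bounds are Proposition~\ref{prop:quadratic} and Theorem~\ref{thm:cubic}.
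\end{proof}

\section{The thick of order at most 2 case}\label{sec:fibered}

Throughout this section, $\OO$ has a fibered component and no global one. In particular, $S$ has punctures and positive genus. Theorem~\ref{thm:cubic} gives $\Div\succeq r^3$. Item (3) of Theorem~\ref{thm:main} therefore follows from the next two theorems.

\begin{theorem}\label{thm:upper4}
We have $\Div\preceq r^4$. If every $Y^\perp$ contains a witness that is not hard, then $\Div\preceq r^4/\log r$. If every $Y^\perp$ contains a soft witness, then $\Div\preceq r^3$.
\end{theorem}

\begin{theorem}\label{thm:lower4}
If some $Y^\perp$ contains no soft witness, then $\Div\succeq r^4/\log r$. If some $Y^\perp$ consists of hard witnesses, then $\Div\succeq r^4$.
\end{theorem}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:upper4}]
Let $u$ be a pseudo-Anosov on a member of a fibered component. This component is $\B$-invariant, so $u\sim_rkuk^{-1}$ for all $k\in\B$. Hence $u\sim_{r^2}k$ for every undistorted $k\in\B$, and such $k$ exist by Kra's theorem. It follows that $u\sim_{r^2}u'$ for every pseudo-Anosov $u'$ on a member of any fibered component. In particular, $u\sim_{r^2}gug^{-1}$ for all $g\in G$. By Lemma~\ref{lem:rules}(2), $u\sim_{r^3}v$ for every undistorted $v$, and so $\Div\preceq r^4$.

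By Lemma~\ref{lem:rules}(3), it remains to find a pseudo-Anosov $v$ on a given witness $W$ such that $u\sim_{r^2}v$ if $W$ is soft, and $u\sim_{r^3/\log r}v$ if $W$ is neither soft nor hard.

If $W$ is not faithful, Lemma~\ref{lem:companion} lets us take $v\in\B$. If $W$ is wide, its component contains a half with a puncture. That half supports a pseudo-Anosov $k\in\B$, and $v\sim_rk\sim_{r^2}u$ for any choice of $v$.

In the remaining cases $W$ is faithful and not wide. Let $v$ be any pseudo-Anosov on $W$. Given a companion $W'$, transport $v$ along an isotopy of $\Sigma$ to get $v'\in G_{W'}$. Then $vv'^{-1}\in\B$. If $W'$ lies in a half of a fibered component, then both $v'$ and $\B$ preserve that component, and hence so does $v$. Parts (1) and (2) of Lemma~\ref{lem:rules} give $u'\sim_{r^2}v$ for a pseudo-Anosov $u'$ on that half. This finishes the soft case.

If $W$ is neither soft nor hard, choose $W'$ with a complementary component $Q$ that is a witness. Then $Q$ contains a puncture. Otherwise the corresponding component of $W^c$ would contain a translate of $Q$, and $W$ would be wide. Let $k\in\B$ be a pseudo-Anosov on $Q$; it commutes with $v'$.

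If $W'$ is blind, the lines $[k]$ and $v'^m[k]$ are uniformly close pointwise. If $W'$ is a witness, Lemma~\ref{lem:rules}(1) applies to them. Since $u\sim_{r^2}k$, in both cases there is $K$ with
\[\cost_K([u],v'^m[u];r)\le Cr^2\qquad\text{whenever }|m|\le r.\]

Write $v^m=k_mv'^m$ with $k_m\in\B$. Then $k_{m+1}=(vk_mv^{-1})k_1$. Conjugation by $v$ is an automorphism of the finitely generated group $\B$, so $k_m$ has word length at most $\lambda^{|m|}$ in $\B$ for some $\lambda>1$. After increasing $K$, \eqref{eq:chain} gives $\cost_K([u],k_m[u];r)\le C\lambda^{|m|}r$. Therefore
\[\cost_K([u],v^m[u];r)\le Cr^2\qquad\text{whenever }|m|\le\log_\lambda r+1.\]
Any integer $t$ with $|t|\le r$ is a sum of at most $Cr/\log r$ such integers $m$. Now \eqref{eq:chain} and \eqref{eq:slide} give $u\sim_{r^3/\log r}v$.
\end{proof}

\subsection{Projections along a fiber}

The next proposition will show that the logarithmic saving just obtained is the most that is possible.

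\begin{proposition}\label{prop:log}
Suppose that $\Sigma$ has genus at least $2$, and let $V$ be a faithful witness. There are $\theta$ and $C$ with the following property. Let $\gamma_0,\dots,\gamma_\ell$ be curves on $S$, with consecutive curves disjoint, that all have the same essential image $\mu$ in $\Sigma$. Then
\[\sum_W[d_W(\gamma_0,\gamma_\ell)]_\theta\le C\log(\ell+2),\]
where $W$ runs over the witnesses $W\subseteq V$ such that $\mu$ cuts $\bar W$.
\end{proposition}

\begin{proof}
Realize the $\gamma_i$ as geodesics in a hyperbolic metric on $S$.

\smallskip\noindent\emph{Step 1: a loop made of $k$ subarcs of $\gamma_0$ and $\gamma_\ell$ has intersection number at most $2k\ell$ with $\mu$ in $\Sigma$.}
Let $\mathcal T$ be the tree dual to the preimage of $\mu$ in the universal cover $\widetilde\Sigma$. Each $\gamma_i$ defines an equivariant function $F_i\colon\widetilde\Sigma\to\mathcal T$, which sends lifts of $\gamma_i$ to midpoints of edges and complementary regions to vertices. Consecutive curves are equal or cobound an annulus in $\Sigma$. So $F_i$ and $F_{i+1}$ differ by at most $1$ everywhere, and $F_0$ and $F_\ell$ differ by at most $\ell$. Thus $F_0$ maps each lift of $\gamma_0$ or $\gamma_\ell$ to a set of diameter at most $2\ell$. The loop therefore has translation length at most $2k\ell$ in $\mathcal T$, and this translation length is its intersection number with $\mu$.

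\smallskip
All the subsurfaces below are taken from the family in the statement.

\smallskip\noindent\emph{Step 2: if $d_W(\gamma_0,\gamma_\ell)$ is sufficiently large, then for a uniform $\theta'$,}
\[\sum_{W'\subseteq W}[d_{W'}(\gamma_0,\mu)]_{\theta'}\le C\log(\ell+2),\]
\emph{and the same holds for $\gamma_\ell$.}
This is trivial if $\gamma_0\subset W$. Otherwise, let $a$ be an arc of $\gamma_0\cap W$ and let $b$ be a component of $\gamma_\ell\cap W$. They intersect, since their distance in the arc and curve graph of $W$ is large. The use of loops formed from subarcs of $a$ and $b$ is borrowed from the bicorn curves of \cite{PS}.

Trim short end segments from $a$ and $b$, and let $N$ be a regular neighborhood of the union of what remains. Then $\partial N$ meets each of $a$ and $b$ in at most two points. No component of $\partial N$ is essential and non-peripheral in $W$, since it would be close to both $a$ and $b$. So each component bounds a disk or a collar of a boundary curve of $W$.

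None of these disks or collars contains $N$. If one did, $a$ and $b$ would be disjoint outside it and would each meet it in a single arc, so they could be isotoped to meet at most twice. Hence $W$ is obtained from $N$ by attaching disks and collars.

Collapse the trimmed arc $a$ to a point. The subarcs of $b$ between consecutive intersections with $a$ become the petals of an embedded rose, whose complementary regions are disks and collars. Delete petals until no disks remain. The result is a one-vertex spine of $W$, and there are finitely many of these up to homeomorphism. So $W$ has a pants decomposition $P_a$ each of whose curves is homotopic to a product of at most $C$ petals.

A petal consists of a subarc of $a$ and a subarc of $b$ whose interior misses $a$. Therefore $i(P_a,a)\le C$, and Step~1 gives $i(\bar P_a,\mu)\le C\ell$. Applying \eqref{eq:CR} on $\Sigma$ to $\mu$ and the curves of $\bar P_a$, we get
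\[\sum_{W'\subseteq W}[d_{W'}(P_a,\mu)]_{\theta''}\le C\log(\ell+2)\]
for a uniform $\theta''$. The arcs of $\gamma_0\cap W$ fall into boundedly many isotopy classes. Each $W'$ is cut by some arc $a$, and for that arc $d_{W'}(\gamma_0,P_a)\le C$. Summing over the isotopy classes proves Step~2. The argument for $\gamma_\ell$ is symmetric.

\smallskip\noindent\emph{Step 3.}
Take $\theta\ge2\theta'$ large, and extend $\gamma_0$ and $\gamma_\ell$ to pants decompositions $x$ and $y$. Our family is closed under passing to larger witnesses in $V$. By the passing-up lemma, the members with $d_W(x,y)\ge\theta-2E$ include only boundedly many maximal ones. Every non-zero term of the sum comes from a subsurface of one of these. Apply Step~2 to each of them and use the triangle inequality.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower4}]
Suppose that $Y^\perp$ contains no soft witness. No member of $Y^\perp$ is wide, so exactly one component $V$ of $Y^c$ is a witness, and $Y^\perp$ is the set of witnesses contained in $V$. All of them are faithful.

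We refer to the \emph{hard case} when all members of $Y^\perp$ are hard, and to the \emph{mixed case} otherwise. If $\Sigma$ is a torus, then $Y^\perp=\{V\}$ and all companions of $V$ are translates of it, so we are in the hard case. Thus $\Sigma$ has genus at least $2$ in the mixed case. Put $\Lambda=1$ in the hard case and $\Lambda=\log n$ in the mixed case.

Choose a curve $\alpha$ such that $\bar\alpha$ cuts $\bar W$ for all $W\in Y^\perp$. Any curve whose image fills $\Sigma$ together with $\partial V$ will do; on the torus, any curve with essential image will do. Applying an element of $\B$, we can make $\alpha$ as far as we like from $\partial Y$ in $\C(S)$. Use the pattern that alternates between $Y$ and the annulus about $\alpha$. By Lemma~\ref{lem:reduce}, it suffices to find $n/(C\Lambda)$ singular vertices in each passage, pairwise at distance at least $R$.

A passage crosses a consecutive pair $(Y_j,Y_{j+1})$ that is a translate of $(Y,\alpha)$. To simplify notation, assume that it equals this pair. By Lemma~\ref{lem:passage}, the passage comes within $E$ of a vertex $p$ disjoint from $Y$, with $d(p,o_j)\ge\rho/2-E$. It also comes within $E$ of a vertex $q$ disjoint from $\alpha$. We will construct a function $\psi$ on vertices such that
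\begin{enumerate}
\item[(i)] $\psi$ is coarsely Lipschitz, $\psi(p)\ge\rho/2-C$, and $\psi(q)\le C$;
\item[(ii)] $\psi$ varies by at most $C\Lambda$ on each run.
\end{enumerate}
Given these, the values of $\psi$ at the singular vertices of the passage are $C\Lambda$-dense in $[0,\rho/2]$. Choosing singular vertices whose values are far apart then completes the proof.

\smallskip\noindent\emph{Definition of $\psi$.}
In the mixed case put $x^*=x$ for every vertex $x$.

In the hard case, $\bar x$ cuts $\bar W$ for every vertex $x$ and every $W\in Y^\perp$. Otherwise Lemma~\ref{lem:companion} would give a companion of $W$ disjoint from $x$. That companion would be blind, and so disjoint from a witness by our standing assumption. This contradicts the hardness of $W$.

Realize $\bar x$ away from the punctures and in minimal position with $\partial V$ in $\Sigma$. (On the torus, realize it inside $V$.) Extend the result to a pants decomposition $x^*$ of $S$. Then $d_W(x^*,\bar x)\le C$ for all $W\in Y^\perp$. If $x$ is disjoint from $Y$, its curves in $V$ survive in $\Sigma$, so also $d_W(x^*,x)\le C$.

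In both cases define
\[\psi(x)=d\bigl(o_j,\med(o_j,p,x^*)\bigr).\]
If a witness $W$ is not in $Y^\perp$, then $d_W(o_j,p)\le2E$, so all these medians have nearly the same projection to $W$. If $W\in Y^\perp$, the projection of the median moves by at most $d_W(x^*,y^*)+C$ when $x$ is replaced by $y$. By the distance formula, for each fixed $\theta$,
\begin{equation}\label{eq:psi}
|\psi(x)-\psi(y)|\le C\sum_{W\in Y^\perp}[d_W(x^*,y^*)]_\theta+C.
\end{equation}

\smallskip\noindent\emph{Proof of (i).}
If $x,y$ are adjacent, (H1) on $S$ or on $\Sigma$ bounds $d_W(x^*,y^*)$ for all $W\in Y^\perp$. So $\psi$ is coarsely Lipschitz. Since $p$ and $o_j$ are disjoint from $Y$, we have $\psi(p)\ge d(o_j,p)-C$ and $\psi(o_j)\le C$. Both $q$ and $o_{j+1}$ are disjoint from $\alpha$, and $\bar\alpha$ cuts every $\bar W$. Hence $d_W(q^*,o_{j+1}^*)\le C$ for all $W\in Y^\perp$. As $d(o_j,o_{j+1})\le C$, we get $\psi(q)\le C$.

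\smallskip\noindent\emph{Proof of (ii).}
Let $x,y$ lie in a run with component $\Omega$. Let $U$ be behind $x$, and let $Z\in\Omega$ be a half that is a component of $U^c$.

In the hard case, $\mu_\Omega$ cuts $\bar W$ for every $W\in Y^\perp$. Otherwise a companion of $W$ would be disjoint from $\partial Z$, and hence from one of the witnesses $Z$ and $Z^c$. By (H7), (B2) and the distance formula, $x$ is within $C$ of a vertex containing $\partial Z$. So $d_W(x^*,\mu_\Omega)\le C$ for all $W\in Y^\perp$. The same holds for $y$, and \eqref{eq:psi} gives (ii).

In the mixed case, $\partial Z$ cuts every $W\in Y^\perp$, because $W$ is not wide. By (B2), $d_W(x,\partial Z)\le C$. If $\Omega$ is isolated, the same multicurve $\partial Z$ serves for $y$, and we are done.

Suppose finally that $\Omega$ is fibered. Since no $W\in Y^\perp$ is soft, Lemma~\ref{lem:companion} shows that $\mu_\Omega$ cuts every $\bar W$. Join $U$ to a witness behind $y$ by a path $U=U_0,\dots,U_\ell$ in $\OO$ with $\ell\le Cn^8$. Let $Z_i\in\Omega$ be a half that is a component of $U_i^c$. Consecutive multicurves $\partial Z_i$ are disjoint, and all have image $\mu_\Omega$.

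For each curve $\mu$ of $\mu_\Omega$, choose curves $\gamma_i\subseteq\partial Z_i$ with image $\mu$. Whenever $\mu$ cuts $\bar W$, (B2) bounds $d_W(x,\gamma_0)$ and $d_W(y,\gamma_\ell)$. Apply Proposition~\ref{prop:log} for each $\mu$ and sum. For large $\theta$, this bounds the right side of \eqref{eq:psi} by $C\log n$.
\end{proof}

\section{Examples of the classification}\label{sec:examples}

We begin with familiar graphs.

\begin{example}[Curves and non-separating multicurves]
The only witness for the curve graph is $S$. So $Y^\perp=\emptyset$ for every annulus, and the divergence is infinite. For graphs of non-separating multicurves, every witness has positive genus \cite[Section~6]{RV}. If $\xi(S)\ge2$, the complement of a cut system is blind and is disjoint from no witness. So these graphs also have infinite divergence, although many of them are thick of order~$1$.
\end{example}

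\begin{example}[The pants graph]
The blind subsurfaces are the annuli, and $Y^\perp$ is non-empty as soon as $\xi(S)\ge2$. In complexities $2$ and $3$ the pants graph is hyperbolic and relatively hyperbolic, respectively \cite[Example~6.1]{RV}. Its divergence is therefore exactly $e^r$. On $S_{2,1}$ all components of $\OO$ are fibered, and every curve is disjoint from an unpunctured one-holed torus, which is wide. This is an instance of Theorem~\ref{thm:main}(3a).
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
At most $\xi(S)-\xi(W)$ curves of a multicurve can miss a non-annular subsurface $W$, and this bound is attained. So the witnesses are the subsurfaces of complexity at least $w$. A blind subsurface thus has at most $w+2$ boundary curves and punctures in total, and a punctured disk is a witness exactly when it has at least $w+2$ punctures.

If $p\le(w+1)(w+2)$, divide the punctures into $w+2$ non-empty groups of size at most $w+1$. Remove a disk around each group of size at least $2$. What remains is a blind subsurface $Y$ with $Y^\perp=\emptyset$.

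If $p>(w+1)(w+2)$, every $Y^\perp$ contains a disk with exactly $w+2$ punctures. Since $p\ge2w+5$, these disks are halves in global components. We can exchange the punctures of such a disk one at a time through nested halves, so they all lie in the same component. Theorem~\ref{thm:main}(2a) applies.
\end{proof}

The remaining examples come from a single construction. Write $e(Y)=|\chi(Y)|$, and suppose that $e(S)\ge5$. Choose a co-connected subsurface $Z_1$ with $e(Z_1)=\lfloor e(S)/2\rfloor+1$, such that $Z_0=Z_1^c$ has positive complexity. Call a subsurface \emph{small} if it has $e\le e(S)/2$ or is a translate of $Z_1$ under the full mapping class group.

Consider the subsurfaces of positive complexity all of whose complementary components are small. This set is invariant and closed under enlargement. By \cite[Lemma~2.15]{RV}, it is the set of witnesses of a hierarchical graph of multicurves.

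A co-connected subsurface of positive complexity is a witness exactly when it has $e\ge e(S)/2$ or is a translate of $Z_0$. Every blind $Y$ has a complementary component with $e\ge e(S)/2$, so $Y^\perp\ne\emptyset$. The halves are the translates of $Z_0$ and $Z_1$, together with the co-connected subsurfaces having $e=e(S)/2$.

\begin{example}[Thick of order $1$ with divergence $r^3$]
Let $S=S_{5,0}$. Let $Z_0$ be a five-holed sphere whose complement $Z_1$ has genus~$1$. There are two disjoint copies of $Z_0$ with non-empty gap. So $\OO$ has a global component, and the graph is thick of order~$1$.

Let $Z$ be a half with $e(Z)=4$ in a component that is not isolated. Then $Z$ or $Z^c$ is disjoint from a copy of $Z_0$, and so lies in a copy of $Z_1$. Since $Z$ and $Z^c$ have the same genus, it follows that every half in a global component has genus at most~$1$.

Let $Y$ have genus~$2$ and one boundary curve. Its complement is not small, so $Y$ is blind. If a global component met $Y^\perp$, then $Y$ would lie in one of its halves, which is impossible. The divergence is $r^3$.
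\end{example}

In the last two examples, $S$ has genus~$3$, and $Z_0$ and $Z_1$ are both planar with four boundary curves. The subsurface $Z_1$ has one more puncture than $Z_0$. Two disjoint halves with non-empty gap are copies of $Z_0$ separated by a once-punctured annulus, and such pairs exist. So all components of $\OO$ are fibered.

\begin{example}[Divergence $r^4$]
Let $S=S_{3,1}$, so that $e(S)=5$ and $Z_0$ has no puncture. Let $Y$ have genus~$1$, one boundary curve, and the puncture. Its complement is not small, so $Y$ is blind.

Let $W\in Y^\perp$; it is faithful. The component of $W^c$ containing $Y$ is small and not planar, so it equals $Y$. It follows that $e(W)\ge2$, and that the other components of $W^c$ have $e\le1$. Hence each complementary component of a companion of $W$ either has $e\le1$, or has $e=2$ and contains the puncture. None of these is a witness. Thus $Y^\perp$ consists of hard witnesses, and the divergence is $r^4$.
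\end{example}

\begin{example}[Divergence $r^4/\log r$]
Let $S=S_{3,3}$, so that $e(S)=7$ and $Z_0$ has one puncture. Let $Y$ be an annulus with three punctures whose complement $V$ is connected. Then $V$ has genus~$2$ and $e(V)=4$. It is not small, so $Y$ is blind.

Let $W\in Y^\perp$. The component of $W^c$ containing $Y$ is small and has three punctures, so it equals $Y$. The other components have no punctures and $e\le3$, so they are not witnesses. Hence $W$ is faithful and not wide. In $\Sigma$, the complement of an essential subsurface of a half is connected and is not an annulus, because halves are planar with planar complement. The complement of $\bar W$ has an annular component, so no companion of $W$ lies in a half. Thus $Y^\perp$ contains no soft witness.

Let $W_0\subset V$ be a four-holed sphere containing $\partial V$, whose complement in $V$ is a two-holed torus. It is a witness. Moving all three punctures into that torus gives a companion of $W_0$ with a complementary component having $e=5$. So $W_0$ is not hard.

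Finally, suppose that $Y'$ is blind and that $(Y')^\perp$ consists of hard witnesses. The witness component of $(Y')^c$ is faithful and co-connected, and has $e\ge4$. This forces it to be a translate of $V$. It then contains a translate of $W_0$, which is a contradiction. By Theorem~\ref{thm:main}(3c), the divergence is $r^4/\log r$.
\end{example}

\end{document}
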